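# The giant component of spatial preferential attachment networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the size of the largest component in the spatial preferential attachment network of Jacob and Mörters with a polynomially decaying profile. Its proportion of the vertices converges to the percolation probability of the local limit, and all other components are sublinear. This holds in every dimension, for every power law exponent $\tau>2$, and under vertex percolation with any retention probability, including the critical one. In dimensions $d\ge2$ the giant emerges continuously, its typical distances are at most logarithmic, and its diameter is at most polylogarithmic. For light-tailed profiles, including bounded influence regions, we obtain the size of the giant away from the critical point. The proofs count mergers of components forwards in time and explore the network backwards in time. They do not require independent edges.

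## 1. Introduction

Preferential attachment [4] explains the power law degrees of many networks by a simple growth rule. In the classical models typical neighbourhoods are trees, and the size of the giant component can be read off a branching process [9]. Real networks, however, contain many triangles. Aiello et al. [1] and Jacob and Mörters [16] therefore gave the vertices positions, and let new vertices prefer targets that are both close and of high degree. Jacob and Mörters constructed the local limit of their network, which is not a tree, and asked about the existence and the diameter of a giant component [16, Section 6.5]. Cooper, Frieze and Prałat [8] had studied the emergence of the giant by simulation.

Later work on this model has centred on robustness. Let $\gamma$ be the slope of the attachment rule and $\delta$ the decay exponent of the profile. If $\gamma>\delta/(\delta+1)$, a core of hubs sustains a unique giant under arbitrarily strong percolation [17], and its typical distances are at most doubly logarithmic [14]. If $\gamma<\delta/(\delta+1)$, Gracar and Mönch [12] recently proved the conjecture from [17] that sufficiently strong percolation destroys the giant. This second regime contains all exponents $\tau\ge3$. To our knowledge it has been open there whether an infinite component in the local limit forces a giant in the network, whether the giant is unique, and how large it is.

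More is known for the age-based simplification of the model, in which edges are independent given the vertices; see [10, 11]. For that model Jorritsma, Komjáthy and Mitsche [18] proved a law of large numbers for the supercritical giant, provided long edges are sufficiently abundant.

In this paper we determine the size of the giant in the original, degree-driven model, for all $\gamma$ and $\delta$, in all dimensions and at all retention probabilities. As always, the task is to show that vertices in large components lie in the *same* component [15]. On the lattice this rests on the theorem of Grimmett and Marstrand [13], which uses independent edges and an increase of the percolation parameter. Here every edge changes the probabilities of later edges, and at the critical point there is no parameter to spare.

Our approach has two steps. First, the limit model at a later time is a scaled copy of itself, so newborn vertices provide sprinkling at no cost. Counting the mergers they cause gives a polynomial bound on the probability that two nearby vertices in infinite components are not locally connected. This count is a relative of the uniqueness arguments in [3, 6] and their quantitative form in [7]. It shows that almost all vertices in large components are connected to one of boundedly many old vertices.

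Second, we show that these old vertices are connected to each other. A symmetry argument, related to one in [13], shows that the component of one comes arbitrarily close to any other. Passing from closeness to connection is a gluing problem of the kind isolated by Kozma and Nitzan [19] for Bernoulli percolation. We solve it by inserting the vertices of a funnel-shaped region in reverse order of birth.

Section 2 defines the model and Section 3 states the results. Section 4 develops the two steps above, and Section 5 derives the theorems from them. Section 6 treats light-tailed profiles and lists open problems.

## 2. The model

Let $d\ge1$ and let $\mathbb T=\mathbb R^d/\mathbb Z^d$ carry the distance induced by the Euclidean norm. The vertices form a Poisson process of unit intensity on $\mathbb T\times(0,\infty)$. The vertex $\mathbf x=(x,s)$ has position $x$ and birth time $s$. Each pair of vertices carries an independent mark $V(\mathbf x,\mathbf y)$, uniform on $[0,1]$.

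**Construction rule.** The vertex $\mathbf y=(y,t)$ is linked to an older vertex $\mathbf x$, and is then called a *child* of $\mathbf x$, if and only if
$$V(\mathbf x,\mathbf y)\le\varphi\Big(\frac{t\,|x-y|^d}{f(Z_{\mathbf x}(t-))}\Big).\tag{2.1}$$
Here $Z_{\mathbf x}(t)$ is the number of children of $\mathbf x$ born by time $t$. The parameters are as follows.

1. The *attachment rule* $f:\mathbb N\cup\{0\}\to(0,\infty)$ is nondecreasing, with $f(k)/k\to\gamma\in(0,1)$. The power law exponent is $\tau=1+1/\gamma$.
2. The *profile* $\varphi:[0,\infty)\to[0,1]$ is nonincreasing, with $\int_{\mathbb R^d}\varphi(|y|^d)\,dy=1$. Until Section 6 we assume that, for some $\delta>1$,
$$\varphi(r)\asymp1\wedge r^{-\delta}.\tag{2.2}$$
3. Each vertex is independently *open* with probability $p\in(0,1]$. Closed vertices take part in the construction and are deleted afterwards.

We write $G_t$ for the graph on the open vertices born by time $t$. For $p=1$ this is the network of [16].

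The *limit model* is given by the same rule on $\mathbb R^d\times(0,\infty)$. Let $H_t$ be its graph on the open vertices born by time $t$. This graph is locally finite, and $H_1$ is the local limit of $G_t$ [16, 17]. Let $I_t$ be the set of vertices in infinite components of $H_t$. We define $\theta=\theta(p)$ by letting $p\theta$ be the spatial intensity of $I_1$. Thus $\theta$ is the probability that a typical vertex of $H_1$ lies in an infinite component.

We write $B(x,r)$ for closed balls, $c,C$ for positive constants that may change from line to line, and *whp* for "with probability tending to one as $t\to\infty$".

## 3. Main results

### 3.1. Size and uniqueness

Let $\mathcal C_1(t)$ and $\mathcal C_2(t)$ be the two largest components of $G_t$, and let $\mathbf o$ be the oldest open vertex.

**Theorem 1.** *For all $d\ge1$, $f$, $\varphi$ and $p$ as above, the following hold.*

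*(a) In probability,*
$$\frac{|\mathcal C_1(t)|}{t}\longrightarrow p\,\theta(p),\qquad\frac{|\mathcal C_2(t)|}{t}\longrightarrow0.$$

*(b) If $\theta(p)>0$, then almost surely any two open vertices eventually belong to the same component. Moreover, for every $\varepsilon>0$, the number of vertices within graph distance $t^\varepsilon$ of $\mathbf o$, divided by $t$, converges in probability to $p\,\theta(p)$.*

### 3.2. The phase transition

The function $\theta$ is nondecreasing. Put $p_c=\inf\{p\in(0,1]:\theta(p)>0\}$, with $\inf\varnothing=\infty$.

**Theorem 2.**

*(a) For every $d\ge1$ and $\varphi$ there is $\beta_0$ such that $p_c<1$ whenever $f(0)\ge\beta_0$.*

*(b) The function $\theta$ is continuous on $(0,1]\setminus\{p_c\}$.*

*(c) If $d\ge2$, then $\theta$ is continuous on $(0,1]$, and there is a giant component if and only if $p>p_c$.*

**Remark 1.** For profiles with values in $(0,1)$, the results of [12, 17] give $p_c>0$ if $\gamma<\delta/(\delta+1)$ and $p_c=0$ if $\gamma>\delta/(\delta+1)$. In dimension one, simulations of a related model suggest that $\theta$ can jump at $p_c$ [10]. Theorem 1 holds at $p_c$ whether or not it does.

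### 3.3. Distances

**Theorem 3.** *Let $d\ge2$ and $\theta(p)>0$. There is a constant $C$ such that whp:*

*(a) two uniformly chosen vertices of $\mathcal C_1(t)$ are within graph distance $C\log t$;*

*(b) the diameter of $\mathcal C_1(t)$ and the size of $\mathcal C_2(t)$ are both at most $C(\log t)^{d\delta+3}$.*

**Remark 2.** For $d\ge2$ the giant is therefore a small world as soon as it exists. The exponent in (b) has not been optimised.

## 4. Methods of proof

Throughout this section we work in the limit model.

### 4.1. Graphs built from a subset of the points

For $D\subset\mathbb R^d\times(0,\infty)$, the graph $H(D)$ *built from* $D$ is obtained by applying (2.1) to the points in $D$ alone and then deleting the closed vertices. Children outside $D$ are not counted, so $H(D)$ may be smaller than the subgraph induced on $D$. For $\Lambda\subset\mathbb R^d$ put $H_t(\Lambda)=H(\Lambda\times(0,t])$ and $H_\infty(\Lambda)=\bigcup_tH_t(\Lambda)$.

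We often add vertices at fixed places, with their own independent marks, and write $H(D;\mathbf x)$ or $H(D;\mathbf x,\mathbf y)$. The Mecke formula [20, Chapter 4] transfers statements between added vertices and Poisson points. We use three elementary properties.

**(M) Monotonicity.** The children of $\mathbf x$ are decided one after another, using only the marks $V(\mathbf x,\cdot)$. Induction over the children shows that adding points, opening vertices, lowering marks or shortening distances can only add edges. It also shows that if points are added and none of them becomes a child of $\mathbf x$, then $\mathbf x$ keeps exactly the same children.

Decreasing events are positively correlated, and so are increasing events. This is Harris' inequality, applied first to the marks and states and then to the Poisson process [20, Theorem 20.4].

**(B) Basic edges.** An edge is *basic* if (2.1) holds with $f(0)$ in the denominator. Basic edges do not depend on any other point. Two vertices born by time $t$ at distance at most $r$ are joined by a basic edge with probability at least $\varphi(tr^d/f(0))$, independently for different pairs. We fix $\rho\in(0,1)$ with $\varphi(8\rho^d/f(0))>0$. Under (2.2) any $\rho$ will do, but the choice matters in Section 6.

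**(S) Scaling.** The model is invariant under isometries of $\mathbb R^d$ and under the maps $(x,s)\mapsto(a^{-1/d}x,as)$, $a>0$. Nontrivial translations and scalings are mixing, because their iterates move every compact set off itself. In particular, $I_t$ has intensity $p\theta t$ and is almost surely nonempty if $\theta>0$.

The indegree of $\mathbf x=(x,s)$ is a pure birth process with rate $f(k)/t$ in state $k$ at time $t$. The exponential tail bound of [16, Lemma 9 and Remark 6] gives, for every $m\ge1$ and $\gamma'>\gamma$,
$$\mathbb E\,f(Z_{\mathbf x}(t))^m\le C(t/s)^{m\gamma'}.\tag{4.1}$$
The upper bound in (2.2) gives, for $0<\varepsilon\le\delta-1$ and $a,r>0$,
$$\int_{|y|>r}\varphi(|y|^d/a)\,dy\le Ca^{1+\varepsilon}r^{-d\varepsilon}.\tag{4.2}$$

Given $\Lambda$, call an edge between vertices born by time one *lost* if it has an endpoint in $\Lambda$ but does not arise when the construction is restricted to $\Lambda$. Closed vertices are included in this definition.

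**Lemma 4.** *There is $\kappa\in(0,1)$ such that, for every ball or cube $\Lambda$ of diameter $L\ge1$, the expected number of lost edges is at most $CL^{d-\kappa}$.*

*Proof.* Let $R_{\mathbf u}$ be the largest distance from $\mathbf u$ to a child born by time one. Choose $\varepsilon\in(0,1\wedge(\delta-1))$ and $\gamma'>\gamma$ with $(1+\varepsilon)\gamma'<1$. By (4.1) and (4.2),
$$\int_0^1\mathbb P(R_{(0,s)}>r)\,ds\le Cr^{-d\varepsilon}\int_0^1\!\!\int_s^1(t/s)^{(1+\varepsilon)\gamma'}t^{-1-\varepsilon}\,dt\,ds\le Cr^{-d\varepsilon}.$$
Also $\int_0^1\mathbb EZ_{(0,s)}(1)^{1+\varepsilon}ds<\infty$. By Hölder's inequality and stationarity, the expected number of edges with an endpoint in $\Lambda$ whose older endpoint $\mathbf u$ satisfies $R_{\mathbf u}>r$ is at most $CL^dr^{-c}$.

By (M), the older endpoint $\mathbf u$ of a lost edge has a child on the other side of $\partial\Lambda$. If $R_{\mathbf u}\le r\le L$, then $\mathbf u$ lies within distance $r$ of $\partial\Lambda$. Such vertices have at most $CL^{d-1}r$ children in expectation. Take $r=\sqrt L$. ∎

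### 4.2. Counting mergers

**Lemma 5.** *Let $\lambda\in(1,2]$ and $b=d+2d\delta$. For $M,L\ge1$ let $E(M,L)$ be the event that two vertices of $I_1$ in $B(0,M)$ are not connected in $H_\lambda(B(0,L))$. Then*
$$\mathbb P(E(M,L))\le C_\lambda M^bL^{-\kappa}.$$

*Proof.* We may assume $L\ge8M$. Put $\Lambda=B(0,L/2)$. Choose $N\ge c(L/M)^d$ points $z_i\in B(0,L/4)$ such that the balls $B_i=B(z_i,2M)$ are disjoint. Then $B_i\subset\Lambda\subset B(z_i,L)$.

Start from $\Gamma_0=H_1(\Lambda)$. Obtain $\Gamma_i$ from $\Gamma_{i-1}$ by adding the points of $B_i\times(1,\lambda]$, which we call the $i$th batch, and rebuilding the graph. Let $Y_i$ be the number of components of $\Gamma_i$ that meet $I_1$. By (M), $Y_i$ is nonincreasing. A component of $\Gamma_0$ is finite, so if it meets $I_1$ it contains an endpoint of a lost edge. Hence $\mathbb EY_0\le CL^{d-\kappa}$.

Let $F_i$ be the event that two vertices of $I_1$ in $B(z_i,M)$ lie in different components of $\Gamma_{i-1}$. It contains the translate of $E(M,L)$ by $z_i$, and it does not involve the $i$th batch. Condition on everything up to time one and on the earlier batches, and suppose that $F_i$ occurs. With probability at least $q=c_\lambda M^{-2d\delta}$, the $i$th batch contains an open vertex in $B(z_i,1)$ with basic edges to both vertices. In that case $Y_i\le Y_{i-1}-1$. Therefore
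$$qN\,\mathbb P(E(M,L))\le\mathbb EY_0\le CL^{d-\kappa}.\qquad∎$$

Letting $L\to\infty$ and then $M\to\infty$ shows that, for every $\lambda>1$,
$$\text{almost surely all vertices of }I_1\text{ are connected in }H_\lambda.\tag{4.3}$$

### 4.3. Chains across scales

Assume $\theta>0$ for the rest of Section 4. For $k\in\mathbb Z$ let $\mathbf v_k$ be the vertex of $I_{2^k}$ closest to the origin, and let $D_k$ be its distance from the origin multiplied by $2^{k/d}$. By (S), the sequence $(D_k)$ is stationary and ergodic, and $\mathbb P(D_0\le\rho)>0$. We will need no information on the tail of $D_0$.

**Lemma 6.** *For $\alpha\in(0,1/2]$ and $\eta>0$ there is $K$ such that the following holds with probability at least $1-\eta$. For every $k\ge0$, the vertices $\mathbf v_k$ and $\mathbf v_{k+1}$ lie in the same component of*
$$H_{2^{k+2}}\big(B(0,K2^{-(1-\alpha)k/d})\big).$$

*Proof.* By the ergodic theorem, the set $\{k\ge0:D_k\le\rho\}$ has a positive density. Its largest element $k'\le k$ therefore satisfies $k-k'=o(k)$. Since $I_t$ increases with $t$, we have $D_k\le2^{(k-k')/d}$.

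Put $\varepsilon=\alpha\kappa/(2bd)$. We can then choose $K_0\ge1$ such that, with probability at least $1-\eta/2$, we have $D_k\le K_02^{\varepsilon k}$ for all $k\ge0$. Rescale so that time $2^{k+1}$ becomes time one. On this event $\mathbf v_k$ and $\mathbf v_{k+1}$ become vertices of $I_1$ in $B(0,2K_02^{\varepsilon k})$, and the ball in the statement has radius at least $K2^{\alpha k/d}$. For $K\ge2K_0$, Lemma 5 with $\lambda=2$ bounds the remaining failure probability by
$$C\sum_{k\ge0}(2K_02^{\varepsilon k})^b(K2^{\alpha k/d})^{-\kappa}.$$
This is at most $\eta/2$ for large $K$. ∎

We now fit these chains into the *funnel*
$$W=\{(z,s):|z|\le1+A(1\vee s)^{-1/(2d)}\}.$$
It widens towards the past quickly enough that a chain can start from any of its points, even from one on its boundary.

**Lemma 7.** *There are $A,c_0>0$ with the following property. Add open vertices $\mathbf a=(z,s)\in W$ and $\mathbf y=(0,u)$, where $u\le1$. With probability at least $c_0$ they are connected in the graph built from $\mathbf a$, $\mathbf y$ and the points of $W$ born before $s$.*

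*Proof.* Take $K$ from Lemma 6 with $\alpha=1/2$ and $\eta=\frac12\mathbb P(D_0\le\rho)$. Put $A=K/(2^{-1/d}-2^{-3/(2d)})$.

If $s\le8$, there is a basic edge from $\mathbf a$ to $\mathbf y$ with probability at least $\varphi(8(1+A)^d/f(0))$.

Otherwise $2^{n+2}<s\le2^{n+3}$ for some $n\ge1$. For $0\le k<n$,
$$|z|+K2^{-k/(2d)}\le1+A2^{-(k+3)/(2d)}+K2^{-k/(2d)}=1+A2^{-(k+2)/(2d)}.$$
So the sets $B(z,K2^{-k/(2d)})\times(0,2^{k+2}]$ lie in the part of $W$ before time $s$.

Centre the vertices $\mathbf v_k$ at $z$ instead of the origin. With probability at least $\eta$, the event of Lemma 6 occurs and $D_n\le\rho$. Then $\mathbf v_0$ and $\mathbf v_n$ are connected in the graph built from that part of $W$. Conditionally on this, both $\{\mathbf a,\mathbf v_n\}$ and $\{\mathbf v_0,\mathbf y\}$ are basic edges with probability at least $\varphi(8\rho^d/f(0))\,\varphi((1+A)^d/f(0))$. ∎

By (S), Lemma 7 holds with the same $c_0$ for $\mathbf y=(y,u)$ with $u\le r^{-d}$ and the scaled funnel
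$$W_r(y)=\{(z,s):|z-y|\le r+A\,(r\wedge r^{1/2}s^{-1/(2d)})\}.$$
Let $\mathcal F_r$ be generated by the points outside $W_r(y)$, their states, and the marks among these points and any added vertices. As $r\downarrow0$ the funnels decrease to a null set. Lévy's zero-one law therefore gives the following principle.

**(Z)** If $\mathbb P(E\mid\mathcal F_r)\ge c>0$ almost surely for all small $r$, then $\mathbb P(E)=1$.

### 4.4. Every component is dense

For the indegree process $Z$ of a vertex born at time one, put
$$J=\int_1^\infty\big(f(Z(t))/t\big)^\delta\,dt.$$
This measures how many distant children the vertex ever acquires. For a vertex born at time $s$, the corresponding integral has the law of $s^{1-\delta}J$.

**Lemma 8.** *Either $\mathbb EJ<\infty$, or $J=\infty$ almost surely.*

*Proof.* The jump times of $Z$ are $T_k=\exp(\sum_{i<k}\xi_i/f(i))$, with independent standard exponential variables $\xi_i$. With $a=\delta-1$,
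$$J=a^{-1}\sum_{k\ge0}f(k)^\delta\,T_k^{-a}\big(1-e^{-a\xi_k/f(k)}\big).$$
Put $S_k=\sum_{i<k}1/f(i)$ and $g_k=f(k)^ae^{-aS_k}$. Since $\sum f(i)^{-2}<\infty$, we have $\mathbb ET_k^{-a}=\prod_{i<k}(1+a/f(i))^{-1}\le Ce^{-aS_k}$. Hence $\mathbb EJ\le C\sum g_k$.

For the same reason the martingale $\log T_k-S_k$ converges. So $J$ is at least a positive random multiple of $\sum g_k\mathbf 1\{\xi_k\ge1\}$, which diverges almost surely if $\sum g_k=\infty$. ∎

**Lemma 9.** *Add an open vertex $\mathbf x$ at position $x$. Let $R=|x-y|>0$, $0<r<R/2$ and $U=B(x,2R)\times(0,\infty)$. Almost surely, the component of $\mathbf x$ in $H(U;\mathbf x)$ contains a vertex in $B(y,r)$.*

*Proof.* By (S) we may take $\mathbf x=(0,1)$. By Lemma 8 the following three cases are exhaustive.

*Case 1: $J=\infty$ almost surely.* Let $Z'$ be the indegree process of $\mathbf x$ when only points in $B(0,R/2)$ are used, and define $J'$ accordingly. Given $Z'$, consider the points outside this ball that satisfy (2.1) with $Z'$ in place of $Z_{\mathbf x}$. They form a Poisson process, of total mass at most $CJ'$ by (4.2). If it is empty, then $Z_{\mathbf x}=Z'$. Thus $\mathbb P(J'<\infty)>0$ would imply $\mathbb P(J<\infty)>0$, and so $J'=\infty$ almost surely.

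The open points of this Poisson process in $B(y,r)$ are children of $\mathbf x$ in $H(U;\mathbf x)$. Their conditional mean number is at least
$$c\int_1^\infty1\wedge\big(f(Z'(t))/t\big)^\delta\,dt.$$
This is infinite. Indeed, either the truncation is eventually inactive, or the integrand is at least $2^{-\delta}$ on intervals $[t,2t]$ with $t$ arbitrarily large.

*Case 2: $\delta\le2$.* Let $N_t$ be the size of the component of $\mathbf x$ at time $t$ in the graph built from $\mathbf x$ and the points in $B(0,R/2)$. For small $h$, define $N_t^h\le N_t$ in the same way from the points of $W_h(0)$. The Mecke formula and Lemma 7 give $\mathbb EN_t^h\ge ch^dt$. Counting all points gives $\mathbb E(N_t^h)^2\le C(h^dt)^2$ for $t\ge h^{-d}$.

By the Paley–Zygmund inequality, the event $\{\limsup_k2^{-k}N^h_{2^k}>0\}$ has probability bounded below uniformly in $h$. It is independent of $\mathcal F_h$. So (Z) gives $\limsup_k2^{-k}N_{2^k}>0$ almost surely.

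Now condition on the configuration in $B(0,R/2)$. Count the open points of $B(y,r)\times(2^k,2^{k+1}]$ with a basic edge to one of these $N_{2^k}$ vertices. The counts are independent Poisson variables with means at least $c2^k(1\wedge2^{-k\delta}N_{2^k})$. As $\delta\le2$, the means are not summable, so some count is positive.

*Case 3: $\delta>2$ and $\mathbb EJ<\infty$.* Fix a bounded set $\Delta$ and $\ell>0$, and consider the edges of length more than $\ell$ with an endpoint in $\Delta$, at all times and including closed vertices. By (2.2) and (4.2), the expected number of these with older endpoint $(w,s)$ is at most $C(1+|w|)^{-d\delta}s^{1-\delta}$. Moreover,
$$\int_{\mathbb R^d}\int_0^\infty1\wedge\big((1+|w|)^{-d\delta}s^{1-\delta}\big)\,ds\,dw=C\int_{\mathbb R^d}(1+|w|)^{-d\delta/(\delta-1)}\,dw<\infty.$$
So almost surely there are finitely many such edges, for all $\Delta$ and $\ell$. By the Mecke formula this remains true after adding a vertex at almost any place. By (S) it then remains true after adding $\mathbf x$.

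Take $\Delta=B(0,2R)$ and $\ell=r/2$. Let $Q$ be the decreasing event that, with $\mathbf x$ added, there is no such edge. We claim that $\mathbb P(Q)>0$. There is a compact $D\subset\mathbb R^d\times(0,\infty)$ such that, with positive probability, each such edge has an endpoint other than $\mathbf x$ in $D$. By (M), the construction from $\mathbf x$ and the points outside $D$ then produces no such edge. Independently, $D$ contains no Poisson point with positive probability. This proves the claim.

For $|w|=R$ let $E_w$ be the decreasing event that the component $\mathcal C$ of $\mathbf x$ in $H(U;\mathbf x)$ avoids $B(w,r)$. By symmetry all $E_w$ have the same probability. Suppose that it is positive. Cover the shell $\{R-\ell\le|z|\le R\}$ by finitely many balls $B(w_i,r)$ with $|w_i|=R$. By Harris' inequality, $Q\cap\bigcap_iE_{w_i}$ has positive probability.

On this event $\mathcal C$ cannot cross the shell, so it lies in $B(0,R-\ell)$. Every edge of the limit model at a vertex of $\mathcal C$ therefore has its older endpoint in $B(0,R)$. That endpoint has all its children in $U$, so by (M) the edge also arises in the construction from $U$. Hence $\mathcal C$ is the whole component of $\mathbf x$ in the limit model, and it is bounded in space.

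On the other hand, $D_k\le\rho$ for infinitely many $k\ge0$. The corresponding $\mathbf v_k$ approach the origin, so infinitely many of them are distinct. Each has a basic edge to $\mathbf x$ with probability at least $\varphi(\rho^d/f(0))$, independently. Thus $\mathbf x$ almost surely joins an infinite component at a finite time. This is a contradiction, so $\mathbb P(E_y)=0$. ∎

### 4.5. Exploring backwards in time

**Proposition 10.** *Let $\theta>0$, let $\Lambda$ be an open cube and let $s\ge0$. Then $H(\Lambda\times(s,\infty))$ is almost surely connected.*

*Proof.* Add open vertices $\mathbf x,\mathbf y$ at positions $x\ne y$, and let $R$ and $U$ be as in Lemma 9. We first show that they are almost surely connected in $H(U;\mathbf x,\mathbf y)$. Write $\mathbf x\leftrightarrow\mathbf y$ for this event. Let $r$ be so small that $(1+A)r<R/2$ and $\mathbf y$ is born before $r^{-d}$. Put $W_r=W_r(y)$ and fix $T<\infty$.

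Start from the graph built from $\mathbf x$ and the points of $U\setminus W_r$ born by time $T$. The vertex $\mathbf y$ is not used. Insert the finitely many points of $W_r$ born by time $T$ one at a time, *youngest first*, rebuilding the graph after each insertion. Call a point *decisive* if its insertion is the first after which $\mathbf x$ is connected to a vertex of $W_r$. There is at most one decisive point. By Lemma 9, the event $E_T$ that there is one increases to an almost sure event as $T\to\infty$.

*If the decisive point $\mathbf a$ is open, then it is connected to $\mathbf x$.* Indeed, a newly created path from $\mathbf x$ to $W_r$ either contains $\mathbf a$ or contains a new edge between two other vertices. In the second case $\mathbf a$ is a child of the older endpoint of that edge, by (M).

For $\mathbf a\in W_r$ born by time $T$, let $\pi_1(\mathbf a)$ be the probability, given $\mathcal F_r$, that an open point added at $\mathbf a$ is decisive. Define $\pi_0(\mathbf a)$ likewise for a closed point. By (M), $\pi_0\le\pi_1$. The Mecke formula gives
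$$\mathbb P(E_T\mid\mathcal F_r)=\int\big(p\pi_1(\mathbf a)+(1-p)\pi_0(\mathbf a)\big)\,d\mathbf a\le\int\pi_1(\mathbf a)\,d\mathbf a.$$

Whether $\mathbf a$ is decisive depends neither on the points of $W_r$ older than $\mathbf a$, nor on any mark involving these points or $\mathbf y$. The event of Lemma 7 for $\mathbf a$ depends only on the older points of $W_r$, their states, and the marks among these points, $\mathbf a$ and $\mathbf y$. It is therefore independent of $\mathcal F_r$ and of the decisiveness of $\mathbf a$, jointly. If it occurs for an open decisive point, then $\mathbf x\leftrightarrow\mathbf y$. A second use of the Mecke formula yields
$$\mathbb P(\mathbf x\leftrightarrow\mathbf y\mid\mathcal F_r)\ge pc_0\int\pi_1(\mathbf a)\,d\mathbf a\ge pc_0\,\mathbb P(E_T\mid\mathcal F_r).$$
Letting $T\to\infty$ and applying (Z) gives $\mathbb P(\mathbf x\leftrightarrow\mathbf y)=1$.

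By the Mecke formula, almost surely any two open Poisson points $\mathbf x,\mathbf y$ are connected in $H_\infty(B(x,2|x-y|))$. The positions of open vertices are dense. Hence any two open vertices in $\Lambda$ are joined by a finite sequence of such pairs whose balls lie in $\Lambda$. This proves the case $s=0$. For $s>0$, condition on the event that $\Lambda\times(0,s]$ is empty, which has positive probability. ∎

## 5. Proofs of the main results

Put $\Lambda=(-\frac12,\frac12)^d$ and construct $G_t$ from the points and marks of the limit model in $\Lambda$. By (M), $H_t(\Lambda)$ is a subgraph of both $G_t$ and $H_t$.

### 5.1. Size and uniqueness

*Proof of Theorem 1.* We begin with the upper bound. By Lemma 4 and scaling, the expected number of lost edges at time $t$ is $o(t)$. On the torus, indegrees jump at rate at most $f(k)/t$. Counting closed vertices too, the expected number of edges on the torus is therefore at most the expected number of edges of the limit model with older endpoint in $\Lambda$. It follows that $G_t$ has only $o(t)$ more edges than $H_t(\Lambda)$ in expectation. So, in expectation, all but $o(t)$ of the components of $H_t$ that meet $\Lambda$ are also components of $G_t$.

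Let $p\theta_k$ be the intensity of the vertices of $H_1$ in components with more than $k$ vertices. By the ergodic theorem, $G_t$ has at most $(p\theta_k+o(1))t$ vertices in such components, in probability. Since $\theta_k\downarrow\theta$, for every $\varepsilon>0$ we have whp
$$|\mathcal C_1(t)|+|\mathcal C_2(t)|\le(p\theta+\varepsilon)t.\tag{5.1}$$
This settles the case $\theta=0$.

Now let $\theta>0$. The first claim of (b) follows from Proposition 10. Fix $\lambda\in(1,2]$ and $\alpha\in(0,1/2]$, and put $t'=t/\lambda$. Call a vertex of $I_{t'}$ in $\Lambda$ *remote* if its graph distance from $\mathbf o$ in $G_t$ exceeds $t^{2\alpha}$. We show that the expected number of remote vertices is $o(t)$.

Let $\eta>0$ and $m\in\mathbb N$, take $K$ from Lemma 6, and define $n$ by $2^{n+1}\le t'<2^{n+2}$. Fix $z\in\Lambda$ at distance more than $K2^{-m/d}$ from $\partial\Lambda$, and centre the vertices $\mathbf v_k$ at $z$. We combine three facts.

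1. By Proposition 10, whp all open vertices in $\Lambda$ born by time $2^m$ are within graph distance $\log t$ of $\mathbf o$.
2. Apply Lemma 6, scaled so that time one becomes $2^m$. With probability at least $1-\eta$, the vertices $\mathbf v_m,\dots,\mathbf v_n$ are connected in $H_t(\Lambda)$. The connection uses only points of a deterministic set of volume $O(t^\alpha)$.
3. Choose $M\ge1$ with $\mathbb P(D_0>M/4)\le\eta$, and then $L$ such that the bound in Lemma 5 is at most $\eta$. With probability at least $1-2\eta$, all vertices of $I_{t'}$ in $B(z,t'^{-1/d})$ are connected to $\mathbf v_n$ in $H_t(B(z,Lt'^{-1/d}))$. This graph has bounded expected size.

So $B(z,t'^{-1/d})$ contains a remote vertex with probability at most $3\eta+o(1)$. The number of points in this ball born by time $t'$ is Poisson with constant mean. By the Cauchy–Schwarz inequality and integration over $z$,
$$\limsup_{t\to\infty}\ t^{-1}\,\mathbb E\,\#\{\text{remote vertices}\}\le C\big(\sqrt\eta+K2^{-m/d}\big).$$
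Letting $m\to\infty$ and then $\eta\to0$ shows that the left side vanishes.

By the ergodic theorem, $I_{t'}$ has $(p\theta/\lambda+o(1))t$ vertices in $\Lambda$. Letting $\lambda\downarrow1$, at least $(p\theta-o(1))t$ vertices are within graph distance $t^{2\alpha}$ of $\mathbf o$, in probability. Together with (5.1) this proves (a) and (b). ∎

### 5.2. The phase transition

*Proof of Theorem 2(a).* We use a Peierls argument on the binary tiling, as Gracar and Lees [10] do for the age-based model. Take $p=1/2$. Tile $\mathbb R\times[1,\infty)$ by the squares
$$S_{k,i}=[i2^k,(i+1)2^k]\times[2^k,2^{k+1}],\qquad k\ge0,\ i\in\mathbb Z.$$
Let $\ell^d=c_1f(0)$. The *cell* of $S_{k,i}$ consists of all $(x,s)$ with $(x_1/\ell,s^{-1/d})\in S_{k,i}$ and $x_2,\dots,x_d\in[0,\ell2^k]$. Every cell has volume $(1-2^{-d})\ell^d$. Two vertices in the cells of equal or touching squares are joined by a basic edge with probability at least $\varphi(Cc_1)$, where $C$ depends only on $d$. Fix $c_1$ so that this is positive.

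Call a square *good* if the basic edges form a nonempty connected graph on the open vertices of its cell, and join this graph to an open vertex in the cell of every touching square. As $f(0)\to\infty$, this has probability tending to one, uniformly over the squares. The touching graph has bounded degree, and goodness has bounded range of dependence in it.

Suppose that $S_{0,0}$ is not in an infinite path of touching good squares. By planarity, some path of touching bad squares joins $S_{0,i}$ to $S_{0,j}$ with $i\le0\le j$. If it has $m$ squares, then $|i|\le m2^m$, so there are at most $C^m$ such paths. A union bound gives $\theta(1/2)>0$ for large $f(0)$. ∎

*Proof of Theorem 2(b).* Couple all values of $p$ by independent uniform labels on the vertices. Each $\theta_k$ is continuous by local finiteness. Hence the nondecreasing function $\theta=\inf_k\theta_k$ is right-continuous.

For left-continuity we adapt the argument of [5]. Let $p_c<p_0<p$ and $\lambda>1$. By (4.3), each vertex of $I_1(p)$ is joined to $I_1(p_0)$ by a finite path that is present at time $\lambda$ and open at parameter $p$. This path is also open at some smaller parameter. So $I_1(p)\subset\bigcup_{p'<p}I_\lambda(p')$, which gives $\theta(p)\le\lambda\,\theta(p-)$. Let $\lambda\downarrow1$. ∎

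For the remaining proofs let $d\ge2$ and $\theta(p)>0$. A *cube of level $j$* is a dyadic cube $Q$ of side $2^{-j}$, and $Q^*$ is the concentric open cube of three times that side. Put $s_j=\sigma2^{dj}$. Call $Q$ *fine* if both of the following hold:

- $Q$ contains an open vertex born in $(s_{j-1},s_j]$. The oldest one is the *representative* of $Q$.
- Any two open vertices in $Q^*$ born in $(s_{j-2},s_j]$ are within graph distance $T$ in $H(Q^*\times(s_{j-2},Ts_j])$.

By (S), the probability of being fine does not depend on $Q$ or $j$. By Proposition 10, it is as close to one as we wish if first $\sigma$ and then $T$ is large. Cubes with disjoint sets $Q^*$ are independent. The representatives of two fine cubes are within graph distance $T$ if the cubes are neighbours on one level, or if one is a subcube of the other on the next level.

*Proof of Theorem 2(c).* For suitable $\sigma$ and $T$, the Peierls argument shows that the fine cubes of level zero percolate in a coordinate plane. Being fine depends on the points in a set of finite volume, so its probability is continuous in $p$. The same argument therefore gives $\theta(p')>0$ for some $p'<p$. Thus $\theta(p)>0$ implies $p>p_c$. Together with (b) and right-continuity, this proves (c). ∎

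### 5.3. Distances

*Proof of Theorem 3.* We first construct short paths from all parts of the torus to $\mathbf o$.

**Step 1: paths through the levels.** Call a cube *good* if it and its $2^d$ subcubes on the next level are fine. For $z\in\mathbb T$ and $j\ge5$, consider the plane of level $j$ cubes through $z$ in the first two coordinate directions. We measure distances in this plane from the cube containing $z$, in the maximum norm and in units of cubes.

Let $R_j(z)$ be the least integer $R\ge1$ with the following two properties, or $2^j$ if there is none.

(i) A nearest-neighbour path of good cubes leads from distance at most $R$ to distance $2^{j-2}$.

(ii) For every integer $R'\in[R,2^{j-4}]$, a circuit of good cubes surrounds $z$ at distances between $R'$ and $2R'$.

If (i) fails for some $R\le2^{j-4}$, a circuit of touching bad cubes surrounds the box of radius $R$. If (ii) fails, a path of touching bad cubes crosses one of the annuli. For suitable $\sigma$ and $T$, the Peierls estimate therefore gives
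$$\mathbb P(R_j(z)>R)\le Ce^{-cR},$$
uniformly in $j$. There are $2^{dj}$ cubes of level $j$. By the Borel–Cantelli lemma, almost surely $R_j(z)\le Cj$ for all $z$ and all large $j$. Let $\mathbf b_j(z)$ be the representative of the first cube of a path as in (i), chosen by a fixed rule.

For large $j$, the subcubes of this path contain a path of fine cubes in the plane of level $j+1$, starting within distance $2R_j(z)+1$. Both this path and the path (i) of level $j+1$ meet the circuit (ii) of level $j+1$ with $R'=2R_j(z)+R_{j+1}(z)+2$. So $\mathbf b_j(z)$ and $\mathbf b_{j+1}(z)$ are within graph distance $C(R_j(z)^2+R_{j+1}(z)^2)$.

Let $n$ be maximal with $Ts_{n+1}\le t/2$. By Theorem 1(b), the finitely many representatives of any fixed level are eventually connected to $\mathbf o$. Hence there is an almost surely finite $\Xi$ such that, for all large $t$ and all $z$,
$$\operatorname{dist}_{G_{t/2}}(\mathbf b_n(z),\mathbf o)\le\Xi+C\sum_{j=5}^nR_j(z)^2\le C'n^3.\tag{5.2}$$

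**Step 2: typical distances.** Fix $z\in\Lambda$. The variable $R_j(z)$ involves only points born in $(s_{j-2},Ts_{j+1}]$, so the sequence $(R_j(z))_j$ has bounded range of dependence. By Chebyshev's inequality and (5.2), whp $\mathbf b_n(z)$ is within graph distance $C\log t$ of $\mathbf o$. Its spatial distance from $z$, multiplied by $t^{1/d}$, is tight.

Moreover, $\mathbf b_n(z)\in I_{t/2}$ whp. Indeed, cubes near $z$ have the same status on the torus and in the limit model. By the Peierls estimate, the infinite plane of level $n$ whp contains a good circuit at distances between $n$ and $2n$ that is joined to infinity by good cubes. Whp the path (i) meets this circuit.

We can therefore repeat the estimate of remote vertices in Section 5.1 with $\mathbf b_n(z)$ in place of the last vertex of the chain. It shows that $(p\theta-o(1))t$ vertices are within graph distance $C\log t$ of $\mathbf o$. With Theorem 1(a), this proves (a).

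**Step 3: the diameter.** We use some of the late vertices as a ghost field, in the spirit of [2]. Condition on the configuration up to time $t/2$. Whp (5.2) holds and every $y\in\mathbb T$ is within distance $C_1t^{-1/d}\log t$ of $\mathbf b_n(y)$. Put
$$q=\varphi\big((C_1\log t)^d/f(0)\big)\ge c(\log t)^{-d\delta}.$$
Call a point $\mathbf y=(y,s)$ with $t/2<s\le t$ a *ghost* if it is open and $V(\mathbf b_n(y),\mathbf y)\le q$. A ghost is adjacent to $\mathbf b_n(y)$, so it is within graph distance $Cn^3$ of $\mathbf o$.

Let $G'$ be the graph on the torus built from all other points born by time $t$. The ghosts form a Poisson process of intensity $pq$, independent of $G'$. Their marks with the vertices of $G'$ are independent and uniform, except that one mark of each ghost is conditioned to be small. This only favours edges.

Put $r=\lfloor(\log t)^{d\delta+3}\rfloor$. Whp $G'$ has at most $2t$ vertices, and at most $\log t$ in each cube of level $n$. Condition on such a $G'$. For each vertex $\mathbf x$ whose component in $G'$ has at least $r$ vertices, choose a connected set $S_{\mathbf x}\ni\mathbf x$ of exactly $r$ vertices. This set meets at least $r/\log t$ cubes of level $n$.

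In each of these cubes, the number of ghosts with a basic edge to $S_{\mathbf x}$ is Poisson with mean at least $cq$, independently over the cubes. So $S_{\mathbf x}$ has no adjacent ghost with probability at most
$$\exp(-cqr/\log t)\le\exp(-c\log^2t).$$
By a union bound, whp every such $\mathbf x$ is within graph distance $r$ of a ghost.

Finally, consider a component of $G'$ with fewer than $r$ vertices that is not a component of $G_t$. It is incident to an edge of $G_t$ that is missing from $G'$. Either this edge ends in a ghost or, by (M), its older endpoint has a ghost as a child. In both cases all vertices of the component are within graph distance $r+1$ of a ghost.

Thus whp every vertex of $G_t$ either lies in a component with fewer than $r$ vertices or is within graph distance $r+1+Cn^3$ of $\mathbf o$. This proves (b). ∎

## 6. Variants and open problems

### 6.1. Light-tailed profiles

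Profiles of bounded support correspond to the influence regions of Aiello et al. [1]. They violate the lower bound in (2.2). Away from the critical point this bound is not needed.

**Theorem 11.** *Replace (2.2) by the assumption that $\varphi(r)=O(r^{-\delta})$ for some $\delta>\max\{2,1/(1-\gamma)\}$. Suppose that, for some $\mu<1$, the limit model with attachment rule $\mu f$ has $\theta>0$. Then the conclusions of Theorem 1 hold for $f$.*

The upper bound (5.1) and Theorem 2(a) do not use the lower bound in (2.2). So for a profile of bounded support and fixed $f$ and $p$, Theorem 1 holds for the rules $\mu f$, $0<\mu<1/\gamma$, with at most one exceptional value of $\mu$.

*Proof.* Assign each Poisson point independently to $\mathcal X^-$ with probability $\mu$, and otherwise to $\mathcal X^+$. After a dilation of space, the graph built from $\mathcal X^-$ is the limit model with rule $\mu f$. Let $I_t^-$ be the set of vertices in its infinite components at time $t$.

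We repeat Sections 4.2–4.5 and the lower bound of Section 5.1 with $I_t^-$ in place of $I_t$. The graphs $H(D)$ are still built from all points. The lower bound in (2.2) was used in three places.

*Lemma 5.* Build $\Gamma_0$ from $\mathcal X^-$ only, and apply Lemma 4 to the rule $\mu f$. Let the $i$th batch consist of the points of $\mathcal X^+$ in $B_i\times(0,1]$. Take two vertices in $B(z_i,M)$ born by time one. With probability at least $cM^{-2d}$, the batch contains two distinct open points born before $(\rho/(4M))^d$, one within distance $\rho$ of each vertex. The resulting path of length three consists of basic edges with probability at least $\varphi(\rho^d/f(0))^3$. So the lemma holds with $b=3d$.

*Lemma 7.* The lemma is only applied to shrinking funnels around a fixed vertex, so we may assume $u\le u_0=(\rho/(1+A))^d$. If $s\le u_0$, a basic edge from $\mathbf a$ to $\mathbf y$ has probability at least $\varphi(\rho^d/f(0))$.

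Otherwise, replace the basic edge from $\mathbf a$, respectively $\mathbf v_0$, to $\mathbf y$ by two basic edges through an open point of $\mathcal X^+$. We ask for this point to lie in $B(0,1+A)\times(0,u_0]$ and within distance $\rho$ of $\mathbf a$, respectively $\mathbf v_0$. Such a connection exists with probability bounded below. Given the configuration on $\mathcal X^-$, all the required events are increasing, so Harris' inequality combines them.

*Lemma 9.* Only Cases 1 and 2 used the lower bound. Now $\delta>2$, and $\mathbb EJ<\infty$ by (4.1), so Case 3 applies.

We obtain Proposition 10, and the lower bound of Section 5.1 with $p\theta$ replaced by the intensity of $I_1^-$. This holds for all $\mu$ close to one. It remains to show that this intensity tends to $p\theta$ as $\mu\uparrow1$.

Statement (4.3) still holds for the full model. Indeed, in the original proof of Lemma 5, a chain of new vertices at spacing at most $\rho$ gives some $q>0$ independent of $L$. Couple the thinnings monotonically and fix $\mu_0<1$ for which $I_1^-$ is nonempty. For $\lambda>1$, each vertex of $I_1$ is joined to $I_1^-(\mu_0)$ by a finite path in $H_\lambda$. By (M), this path survives the thinning if its vertices and their finitely many children born by time $\lambda$ do. Hence $I_1\subset\bigcup_{\mu<1}I_\lambda^-(\mu)$. Compare intensities and let $\lambda\downarrow1$. ∎

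### 6.2. Open problems

We expect the diameter of the giant to be of order $\log t$ for $d\ge2$; Theorem 3 gives only a polylogarithmic upper bound. In dimension one we have shown that typical distances are $t^{o(1)}$, but we have no comparable bound on the diameter. We have not decided whether Theorem 11 extends to the exceptional value of $\mu$. Finally, Theorem 1 identifies the threshold for the giant with the percolation threshold of the limit model, but it gives no formula for this threshold.

## References

1. W. Aiello, A. Bonato, C. Cooper, J. Janssen and P. Prałat. A spatial web graph model with local influence regions. *Internet Math.* 5 (2008), 175–196.
2. M. Aizenman and D. J. Barsky. Sharpness of the phase transition in percolation models. *Comm. Math. Phys.* 108 (1987), 489–526.
3. M. Aizenman, H. Kesten and C. M. Newman. Uniqueness of the infinite cluster and continuity of connectivity functions for short and long range percolation. *Comm. Math. Phys.* 111 (1987), 505–531.
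4. A.-L. Barabási and R. Albert. Emergence of scaling in random networks. *Science* 286 (1999), 509–512.
5. J. van den Berg and M. Keane. On the continuity of the percolation probability function. *Contemp. Math.* 26 (1984), 61–65.
6. R. M. Burton and M. Keane. Density and uniqueness in percolation. *Comm. Math. Phys.* 121 (1989), 501–505.
7. R. Cerf. A lower bound on the two-arms exponent for critical percolation on the lattice. *Ann. Probab.* 43 (2015), 2458–2480.
8. C. Cooper, A. Frieze and P. Prałat. Some typical properties of the spatial preferred attachment model. *Internet Math.* 10 (2014), 116–136.
9. S. Dereich and P. Mörters. Random networks with sublinear preferential attachment: the giant component. *Ann. Probab.* 41 (2013), 329–384.
10. P. Gracar and B. Lees. Rainbow percolation. arXiv:2608.12954 (2026).
11. P. Gracar, L. Lüchtrath and P. Mörters. Percolation phase transition in weight-dependent random connection models. *Adv. Appl. Probab.* 53 (2021), 1090–1114.
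12. P. Gracar and C. Mönch. Spatial preferential attachment models: robustness revisited. arXiv:2610.29853 (2026).
13. G. R. Grimmett and J. M. Marstrand. The supercritical phase of percolation is well behaved. *Proc. Roy. Soc. London Ser. A* 430 (1990), 439–457.
14. C. Hirsch and C. Mönch. Distances and large deviations in the spatial preferential attachment model. *Bernoulli* 26 (2020), 927–947.
15. R. van der Hofstad. The giant in random graphs is almost local. arXiv:2103.11733.
16. E. Jacob and P. Mörters. Spatial preferential attachment networks: power laws and clustering coefficients. *Ann. Appl. Probab.* 25 (2015), 632–662.
17. E. Jacob and P. Mörters. Robustness of scale-free spatial networks. *Ann. Probab.* 45 (2017), 1680–1722.
18. J. Jorritsma, J. Komjáthy and D. Mitsche. Large deviations of the giant in supercritical kernel-based spatial random graphs. arXiv:2404.02984.
19. G. Kozma and S. Nitzan. A reduction of the $\theta(p_c)=0$ problem to a conjectured inequality. arXiv:2401.12397.
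20. G. Last and M. Penrose. *Lectures on the Poisson Process.* Cambridge University Press, 2017.
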